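# Derived brackets up to homotopy and the Koszul property of Manin products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uchino proved that the derived brackets of a dg algebra over a binary quadratic operad $P$ form an algebra over the white product of $\mathrm{Perm}$ with $P$. He also proved that Rota–Baxter operators produce algebras over the quadratic dual, $\mathrm{preLie}\bullet P^!$. We extend the first theorem, with explicit higher operations, to every reduced dg operad and every formal deformation of a dg algebra. We give a necessary and sufficient condition for Uchino's two operads to be Koszul, and find a class of Koszul operads that is stable under iteration of his construction. For every operad dual to one in this class, we construct the minimal model of the corresponding Rota–Baxter operad of any weight.

## 1. Introduction

The ground field $k$ has characteristic zero. Write $\otimes$ for the aritywise product of operads and $\bullet$ for Manin's black product. Put

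$$\mathrm{di}(P)=\mathrm{Perm}\otimes P,\qquad \mathrm{tri}(P)=\mathrm{ComTrias}\otimes P,$$
$$\mathrm{pre}(R)=\mathrm{preLie}\bullet R,\qquad \mathrm{post}(R)=\mathrm{PostLie}\bullet R .$$

For binary quadratic $P$, the first two operads are Manin white products, with quadratic duals $\mathrm{pre}(P^!)$ and $\mathrm{post}(P^!)$ [V, GuK].

The main theorem of [U1] says that the derived brackets $\pm s\mu(dx,y)$ and $s\mu(x,dy)$ of a dg $P$-algebra form a $\mathrm{di}(P)$-algebra. Its companion says that a Rota–Baxter operator of weight zero turns a $P^!$-algebra into a $\mathrm{pre}(P^!)$-algebra. These theorems, and the duality between them, concern only generators and quadratic relations.

### Best previously known results

* **Strict algebras.** Both constructions have been extended to nonquadratic and nonbinary operads and to nonzero weight [BBGN, PBGN, GuK, PBG].
* **Homotopy derived brackets.** These are known for Lie and Leibniz algebras [Vo, U2]. Uchino [U3] also introduced a "deformation operad", a homotopy version of the shifted Perm operad, which governs deformations of the differential.
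* **Koszulness.** Vallette [V] proved that the square-product powers of the dendriform and tridendriform operads are Koszul. He also found a Koszul $R$ for which $\mathrm{pre}(R)$ is not Koszul. Zhang, Gao and Zhang [ZGZ] give Gröbner bases of $\mathrm{pre}^r(\mathrm{Lie})$ for $r\le2$. I know of no general criterion.
* **Rota–Baxter operads.** Their Quillen homology was computed in the commutative and associative cases in [DK]. Explicit minimal models were found for associative algebras by Wang and Zhou [WZ], and for Lie algebras, in 2026, by Chen, Wang and Zhou [CWZ].

### New results

We use homological grading, and $s$ is a symbol of degree $-1$. The basis element $e_i\in\mathrm{Perm}(n)$ is said to *mark* the $i$-th input. An operad is *reduced* if $P(0)=0$ and $P(1)=k$. Recall that $\Omega\mathrm B(Q)$ is a cofibrant resolution of a reduced dg operad $Q$, generated by trees decorated by $Q$.

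**Theorem A.** Let $P$ be a reduced dg operad and $A$ a graded vector space. Suppose that $A[[t]]$, with $|t|=0$, is a $k[[t]]$-linear dg $P$-algebra with differential $\delta=\sum t^j\delta_j$. Put $\sigma(b)=(b-b(0))/t$. Then $sA$, with differential $sx\mapsto-s\delta_0x$, is an $\Omega\mathrm B(\mathrm{di}(P))$-algebra with the following operations.

A tree with vertex decorations $e_{i_v}\otimes\mu_v$ acts by zero unless every marked input is a leaf. In the remaining case, its value on $sx_1,\dots,sx_n$ is obtained, up to sign, as follows. Put $x_j$ on each marked leaf, $\sigma\delta x_j$ on each unmarked leaf, and $\sigma$ on each internal edge. Compose the $\mu_v$, set $t=0$, and apply $s$.

If the operations of $P$ act independently of $t$, then:

1. Among binary trees only combs act. Up to relabelling, they act by
$$\pm s\,\mu_{n-1}(\cdots\mu_2(\mu_1(\delta_{n-1}x_1,x_2),x_3)\cdots,x_n).$$
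2. If $\delta_j=0$ for $j\ge2$, the structure is a strict dg $\mathrm{di}(P)$-algebra. For $\delta=td$ and $P$ binary quadratic, this is the main theorem of [U1].

The signs are those of the homotopy transfer formula, applied to the explicit contraction of Section 3.

For an operad $P$, put $\partial P(I)=P(I\sqcup\{*\})$. Composition at $*$ makes $\partial P$ a twisted associative algebra, and composition at the other inputs makes it a right $P$-module. Call $P$ **$\partial$-Koszul** if this twisted algebra is Koszul.

**Theorem B.** Let $P$ be a binary quadratic operad with finitely many generators, all of degree zero, and let $R=P^!$.

* **(a)** If $\mathrm{di}(P)$ or $\mathrm{tri}(P)$ is Koszul, then $P$ is Koszul.
* **(b)** The operads $\mathrm{di}(P)$ and $\mathrm{pre}(R)$ are Koszul if and only if $P$ is Koszul and
$$\mathrm{Tor}^R_j(\partial R,\mathrm{pre}(R))=0\quad\text{for all }j>0.$$
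* **(c)** A $\partial$-Koszul operad is Koszul. If one of $P$, $\mathrm{di}(P)$, $\mathrm{tri}(P)$ is $\partial$-Koszul, then all three are.
* **(d)** For $R=\mathrm{Perm},\mathrm{Leib},\mathrm{Dias}$, the left $R$-module $\mathrm{pre}(R)$ is free. Hence $\mathrm{di}(\mathrm{preLie})$, $\mathrm{di}(\mathrm{Zinb})$ and $\mathrm{di}(\mathrm{Dend})$ are Koszul.

The condition in (b) is homological and is not a finite test. Parts (c) and (d) give two different ways of meeting it. For example, (c) shows that every operad obtained from Com, Lie or As by iterating pre and post is Koszul.

Let $\mathrm{RB}_\lambda(R)$ be the operad of $R$-algebras with an operator $\beta$ such that

$$\mu(\beta x,\beta y)=\beta\big(\mu(\beta x,y)+\mu(x,\beta y)+\lambda\mu(x,y)\big)\quad\text{for all }\mu\in R(2).$$

**Theorem C.** Let $R=P^!$ with $P$ as in Theorem B and $\partial$-Koszul, and let $\lambda\in k$. Then $\mathrm{RB}_\lambda(R)$ has a minimal model generated by one copy of the Koszul dual cooperad of $R$ and one shifted copy of its coaugmentation coideal. Its differential is given by (6) below.

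The cases $R=\mathrm{As}$ and $R=\mathrm{Lie}$ recover the minimal models of [WZ] and [CWZ]. By Theorem B(c), Theorem C also covers Com, Zinb, preLie, PostLie, the dendriform and tridendriform operads, and all their further splittings.

## 2. Conventions and quoted facts

Our general reference is [LV]. We regard symmetric sequences as species, with Cauchy product $\cdot$ and composition product $\circ$. The unit for $\circ$ is $X$. A left $R$-module $L$ is the same as an $R$-algebra in species. Its associative enveloping algebra is $U_R(L)=\partial R\circ_RL$. We write $\mathrm{Tor}^R(-,L)$ for the left derived functors of $-\circ_RL$ on right $R$-modules.

The space $\mathrm{ComTrias}(I)$ has a basis $e_S$ indexed by the nonempty subsets $S\subseteq I$. The composite $e_S\circ_ie_{S'}$ is $e_{(S\setminus i)\cup S'}$ if $i\in S$, and $e_S$ otherwise. The singletons span the suboperad Perm. Both operads map onto Com by $e_S\mapsto1$.

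The bar complex $\mathrm B(P)(I)$ of a reduced operad is spanned by rooted trees with leaf set $I$, whose vertices have at least two inputs and are decorated by $P$. For $P$ in degree zero, the degree is the number of vertices and the differential contracts internal edges. A binary quadratic $P$ is Koszul exactly when this complex has homology only in degree $|I|-1$, for every nonempty $I$. This holds for $P$ if and only if it holds for $P^!$ [GK].

For a twisted algebra $A$ with $A(\varnothing)=k$, the bar complex is

$$\mathrm b(A)(I)=\bigoplus_{(I_1,\dots,I_r)}A(I_1)\otimes\cdots\otimes A(I_r).$$

The sum is over ordered partitions of $I$ into nonempty blocks. The degree is $r$, and the differential multiplies adjacent factors. We call $A$ Koszul if the homology lies in degree $|I|$, for every $I$.

For $A=\partial\mathrm{Com}$, $\partial\mathrm{Lie}$ and $\partial\mathrm{As}$, this complex is the multilinear part of the bar complex of the Koszul algebra $S(V)$, $T(V)$ and $T(V)\otimes T(V)^{op}$ respectively. So Com, Lie and As are $\partial$-Koszul.

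We use two further published results.

**Homotopy transfer** [LV, §10.3]. Let $M$ be an algebra over a reduced dg operad $Q$. Let $i:H\to M$ and $p:M\to H$ be chain maps with $pi=1$ and $1-ip=dh+hd$. Then $H$ is an $\Omega\mathrm B(Q)$-algebra. A decorated tree acts, up to sign, by the composite with $i$ on the leaves, $h$ on the internal edges and $p$ at the root. The sign is $+$ for trees with one vertex.

**Khoroshkin's theorem** [Kh]. For a binary Koszul operad $R$, the twisted algebra $\partial(R^!)$ is Koszul if and only if $\partial R$ is a free right $R$-module. This is equivalent to the Poincaré–Birkhoff–Witt property of $U_R$. We need it only in Section 6.

## 3. Proof of Theorem A

We put a strict structure on the cone of multiplication by $t$, and transfer it. Transfer from a cone follows the idea of Fiorenza and Manetti [FM] for Lie algebras. Obtaining a dialgebra from a linear map goes back to Loday and Pirashvili [LP].

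Let $K=k[[t]]\oplus k[[t]]s$, with $k[[t]]$-linear differential $1\mapsto ts$. The projection $\varphi:K\to k[[t]]$ is a chain map. Therefore

$$e_i(c_1,\dots,c_n)=c_i\prod_{j\ne i}\varphi(c_j)$$

defines a dg Perm-algebra structure on $K$. Put $B=A[[t]]$. Then $M=K\otimes_{k[[t]]}B=B\oplus sB$ is a dg $\mathrm{di}(P)$-algebra, with

$$d(b+sb')=\delta b+s(tb-\delta b'),$$
$$(e_i\otimes\mu)(m_1,\dots,m_n)=\mu(\varphi m_1,\dots,m_i,\dots,\varphi m_n).\tag{1}$$

Here $\varphi(b+sb')=b$, and $s$ is moved to the front by the Koszul rule. Define

$$i(sx)=sx+\sigma\delta x,\qquad p(b+sb')=s\,b'(0),\qquad h(b+sb')=\sigma b'.$$

Clearly $p$ is a chain map and $pi=1$. For $x\in A$ we have

$$di(sx)=\delta\sigma\delta x-s\delta_0x,\qquad i(-s\delta_0x)=-\sigma\delta\delta_0x-s\delta_0x.$$

Since $\delta^2=\delta_0^2=0$, both $\delta\sigma\delta x$ and $-\sigma\delta\delta_0x$ become $-\delta\delta_0x$ after multiplication by $t$. They are therefore equal, and $i$ is a chain map. Finally,

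$$(dh+hd)(b+sb')=b+sb'-s\,b'(0)+(\delta\sigma-\sigma\delta)b'.$$

The operator $\delta\sigma-\sigma\delta$ vanishes on $tB$ and equals $-\sigma\delta$ on $A$. Hence $dh+hd=1-ip$.

Apply homotopy transfer. The image of $h$ lies in $B$. If a marked input is an internal edge, then by (1) the output of that vertex lies in $B$, and both $h$ and $p$ kill it.

Suppose now that all marked inputs are leaves. An unmarked leaf contributes $\varphi i(sx)=\sigma\delta x$. Only the $sB$-component of each output survives, so a marked leaf contributes $x$. Each internal edge contributes $\sigma$. This is the stated formula.

Assume that the operations do not depend on $t$. A binary tree with a leaf at every vertex is a comb. Its marked leaves carry constants, and operations with constant arguments commute with $\sigma$. So the unique unmarked leaf receives $(\sigma^{n-1}\delta x_1)(0)=\delta_{n-1}x_1$, which proves assertion 1.

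If $\delta_j=0$ for $j\geq2$, all leaves carry constants. Since $\sigma$ kills constants, trees with an internal edge act by zero, and the structure is strict. By (1), the elements $e_2\otimes\mu$ and $e_1\otimes\mu$ send $(sx,sy)$ to

$$-(-1)^{|x|}s\mu(\delta_1x,y)\quad\text{and}\quad s\mu(x,\delta_1y)$$

for $\mu$ of degree zero. These are Uchino's brackets. ∎

## 4. Proof of Theorem B(a) and (c)

### 4.1. Part (a)

For an edge $a$ of a tree, let $n_a$ be the number of leaves above it, counting $a$ itself if it is a leaf. For a vertex $v$, let $n_v$ be the sum of the $n_a$ over its inputs. Put

$$q_v=\sum_{a\in\mathrm{in}(v)}\frac{n_a}{n_v}\,e_a\in\mathrm{Perm}(\mathrm{in}(v)).$$

The coefficients sum to 1. If the input $a$ of $v$ is the output of a vertex $w$, then $n_a=n_w$, and

$$q_v\circ_aq_w=\sum_{a'\in \mathrm{in}(v)\setminus a}\frac{n_{a'}}{n_v}e_{a'}+\sum_{b\in\mathrm{in}(w)}\frac{n_b}{n_v}e_b .$$

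This is the element $q$ of the vertex obtained by contracting $a$. So replacing each decoration $\mu_v$ by $q_v\otimes\mu_v$ is a chain map $\mathrm B(P)\to\mathrm B(\mathrm{di}(P))$. The composite

$$\mathrm B(P)\to\mathrm B(\mathrm{di}(P))\to\mathrm B(\mathrm{tri}(P))\to\mathrm B(P)$$

is the identity. Thus $\mathrm B(P)$ is a retract of both middle complexes, which proves (a). ∎

### 4.2. A $\partial$-Koszul operad is Koszul

Order $I$ totally, as in the theory of shuffle operads. In a tree $\tau$ with leaf set $I$, label each edge and each vertex by the least leaf above it. The vertices labelled $x$ form a path, possibly empty, ending at the leaf $x$. Call it the *spine* of $x$.

Declare $y\ne x$ to be a child of $x$ if some vertex labelled $x$ has an input labelled $y$. This defines an increasing rooted tree $\mathfrak t(\tau)$ with vertex set $I$. The vertices of the spine of $x$, read from the root, give an ordered partition of the set $\mathrm{ch}(x)$ of children of $x$. Conversely, an increasing tree with such ordered partitions determines a unique $\tau$. As graded spaces, therefore,

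$$\mathrm B(P)(I)\cong\bigoplus_{\mathfrak t}\ \bigotimes_{x\in I}\mathrm b(\partial P)(\mathrm{ch}(x)).\tag{2}$$

Contractions inside spines preserve $\mathfrak t$. When the vertices are ordered spine by spine, they give the tensor product differential on the right of (2).

Any other internal edge joins the lowest vertex $w$ of the spine of some $y$ to the spine of its parent $x$. Contracting it turns the children of $y$ attached at $w$ into children of $x$, and changes no other parent. There is at least one such child. So this contraction strictly decreases the sum of the depths of the vertices of $\mathfrak t$.

Filter by this sum. The filtration is finite, and its associated graded complex is the right side of (2). If $\partial P$ is Koszul, the homology of that complex lies in degree $\sum_x|\mathrm{ch}(x)|=|I|-1$. Hence $P$ is Koszul. ∎

### 4.3. A splitting of the bar complex

Let $W$ be Perm or ComTrias.

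**Lemma 1.** There are vector spaces $Z(\rho)$, indexed by ordered partitions $\rho=(J_1,\dots,J_r)$ of a nonempty set $I$, with the following property. For every twisted algebra $A$ with $A(\varnothing)=k$, there is an isomorphism of complexes

$$\mathrm b(\partial W\otimes A)(I)\cong\bigoplus_\rho Z(\rho)\otimes\mathrm b(A)(J_1)\otimes\cdots\otimes\mathrm b(A)(J_r).$$

Each $Z(\rho)$ lies in degree zero, and $Z(\rho)\neq0$ when $r=1$.

*Proof.* Let $\mathcal W(I)$ be the standard basis of $\partial W(I)$. Call $e_S$ *open* if $*\in S$ and *closed* otherwise. This gives $\mathcal W(I)=\mathcal O(I)\sqcup\mathcal C(I)$. For nonempty disjoint $I$ and $J$, the composition rule shows the following.

* The set $\mathcal C(I)$ is nonempty, and $cw=c$ for every closed $c$.
* A product is open exactly when both factors are open.
* Multiplication induces a bijection $\mathcal C(I)\sqcup(\mathcal O(I)\times\mathcal W(J))\to\mathcal W(I\sqcup J)$.

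In particular, the kernel of multiplication on $k\mathcal W(I)\otimes k\mathcal W(J)$ is $k\mathcal C(I)\otimes k\mathcal W(J)_0$. The subscript $0$ denotes the vectors whose coefficients sum to zero.

For $\pi=(I_1,\dots,I_l)$, put $\mathcal W(\pi)=\prod_j\mathcal W(I_j)$. Write $\pi\le\rho$ if $\rho$ arises from $\pi$ by merging adjacent blocks. Multiplication then gives a map $k\mathcal W(\pi)\to k\mathcal W(\rho)$, written $z\mapsto z_\rho$.

Let $Z(\pi)$ be the intersection of the kernels of these maps over all $\rho>\pi$. For $l=1$ it is $k\mathcal W(I)$. For $l\ge2$, the description of the kernel above gives

$$Z(\pi)=k\mathcal C(I_1)\otimes k\mathcal C(I_2)_0\otimes\cdots\otimes k\mathcal C(I_{l-1})_0\otimes k\mathcal W(I_l)_0.\tag{3}$$

We claim that

$$|\mathcal W(\pi)|=\sum_{\rho\ge\pi}\dim Z(\rho).\tag{4}$$

Choose a base element $c_j\in\mathcal C(I_j)$ for each $j$. Give a union $I_a\cup\dots\cup I_b$ the base element $c_a$. Say that a word has a *break* between two adjacent letters if the first is closed and the second is not the base element. By (3), $\dim Z(\rho)$ is the number of words in $\mathcal W(\rho)$ with a break at every position.

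In a word without breaks, a closed letter is followed only by base elements. By the third property above and induction on length, multiplication maps the break-free words on $I_a,\dots,I_b$ bijectively onto $\mathcal W(I_a\cup\dots\cup I_b)$. The product is closed exactly when the last letter is closed. It is the base element exactly when the first letter is $c_a$.

Now cut a word of $\mathcal W(\pi)$ at its breaks and multiply out each piece. This gives a partition $\rho\ge\pi$ and a word in $\mathcal W(\rho)$ with a break at every position. By the preceding paragraph this correspondence is bijective, which proves (4).

Choose linear retractions $r_\rho:k\mathcal W(\rho)\to Z(\rho)$, and define

$$\Phi_\pi:k\mathcal W(\pi)\to\bigoplus_{\rho\ge\pi}Z(\rho),\qquad z\mapsto(r_\rho z_\rho)_\rho .$$

If $z\ne0$, take $\rho$ maximal with $z_\rho\ne0$. Then $z_\rho\in Z(\rho)$, so $\Phi_\pi z\neq0$. Thus $\Phi_\pi$ is injective, and by (4) it is bijective. Under these isomorphisms, the multiplication maps become the coordinate projections.

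Consequently $\mathrm b(\partial W\otimes A)(I)$ splits as a direct sum over $\rho$. The $\rho$-summand is

$$Z(\rho)\otimes\bigoplus_{\pi\le\rho}A(I_1)\otimes\cdots\otimes A(I_l),$$

and its differential performs exactly those multiplications that stay within a block of $\rho$. This is the asserted tensor product. ∎

Apply Lemma 1 to $A=\partial P$, using $\partial(W\otimes P)=\partial W\otimes\partial P$. If $A$ is Koszul, every summand has homology only in degree $\sum|J_j|=|I|$. Conversely, the summand with $r=1$ is a nonzero sum of copies of $\mathrm b(A)(I)$. So $P$ is $\partial$-Koszul if and only if $W\otimes P$ is. Together with §4.2, this proves (c). ∎

**Corollary 2.** If $P$ is $\partial$-Koszul, then all operads obtained from $P$ by iterating di and tri are Koszul. So are all operads obtained from $P^!$ by iterating pre and post. With $f_P(z)=\sum\dim P(n)\,z^n/n!$, we have

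$$\dim\mathrm{pre}(P^!)(n)=(n-1)!\,[z^{n-1}]\,f_P'(-z)^{-n}.$$

*Proof.* The first assertions follow from (c). Let $F(x)$ be the generating series of $\mathrm{pre}(P^!)$. The series of $\mathrm{di}(P)$ is $zf_P'(z)$, so the Ginzburg–Kapranov functional equation [GK] reads $F\,f_P'(-F)=x$. Apply Lagrange inversion. ∎

In particular, $\mathrm{pre}^r(\mathrm{Lie})$ is Koszul for every $r\ge1$, and its component of arity $n$ has dimension

$$(n-1)!\,[z^{n-1}]\Big(\sum_{j\ge0}(j+1)^{r-1}\frac{(-z)^j}{j!}\Big)^{-n}.$$

For $r=3$ the dimensions begin $1,8,165,5584$. In the other direction, the Novikov operad is not Koszul [Dz]. By (a), its di-, tri-, pre- and post-versions are not Koszul either.

## 5. Proof of Theorem B(b) and (d)

### 5.1. Cutting along the marked path

Let $\mathrm D(P)$ be the dual dg operad of [GK]. Its component on $I$ is the linear dual of $\mathrm B(P)(I)$, twisted by the sign representation, with $j$-vertex trees in degree $|I|-1-j$. Composition is grafting, so $\mathrm D(P)$ is free as a graded operad. We have $H_0\mathrm D(P)=P^!$, and $P$ is Koszul exactly when $H_{>0}\mathrm D(P)=0$.

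Put $Q=\mathrm{di}(P)$ and $F=\mathrm{pre}(R)=H_0\mathrm D(Q)$. In a tree with one marked input at each vertex, following the marks from the root leads to a leaf. This leaf records the total composite in Perm, so contractions do not change it.

For $x\in I$ we thus have a chain map $\mathrm B(Q)(I)\to\mathrm B(P)(I)$ that forgets the marks if this leaf is $x$, and is zero otherwise. Let $\iota_x:\mathrm D(P)(I)\to\mathrm D(Q)(I)$ be its transpose, and put $\iota=\sum_x\iota_x$. Directly from the definition,

$$\iota_x(r\circ_yr')=\begin{cases}\iota_x(r)\circ_y\iota(r')&\text{if $x$ is an input of $r$},\\ \iota_y(r)\circ_y\iota_x(r')&\text{if $x$ is an input of $r'$}.\end{cases}\tag{5}$$

So $\iota$ is a morphism of dg operads. On $H_0$ it is the usual map $R\to\mathrm{pre}(R)$, which sends a binary operation to the sum of its two halves. This gives the left module structure used in Theorem B.

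For a dg left $\mathrm D(P)$-module $L$ with $L(0)=0$, put $\Lambda(L)=\partial\mathrm D(P)\circ_{\mathrm D(P)}L$.

**Lemma 3.** The map

$$\Psi:\Lambda(\mathrm D(Q))\cdot X\to\mathrm D(Q),\qquad (r;f_1,\dots,f_l)\otimes x\mapsto\iota_*(r)(f_1,\dots,f_l,x),$$

is an isomorphism of dg species.

*Proof.* It is well defined by the first case of (5), and it is a chain map because $\iota_*$ is.

As a graded right module, $\partial\mathrm D(P)=G\circ\mathrm D(P)$. Here $G$ is spanned by the trees, including the trivial tree, whose vertices all lie on the path from the root to $*$. So the source of $\Psi$ is $(G\circ\mathrm D(Q))\cdot X$.

For a tree $r$ in $G$, the element $\iota_*(r)$ is the same tree with all its marks pointing towards $*$. Every marked tree arises uniquely by grafting marked trees onto such a path. Hence $\Psi$ is bijective. ∎

All these complexes are nonnegatively graded. Taking $H_0$ and inverting $\Psi$ gives an isomorphism

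$$\Delta:F\xrightarrow{\ \cong\ }U_R(F)\cdot X.$$

The target is the free module on $X$ over the $R$-algebra $F$. For $R=\mathrm{Lie}$, this isomorphism is due to Chapoton and Livernet [CL].

By the second case of (5), for $\mu\in R(2)$ we have

$$\Delta(\iota_1(\mu)(a,b))=\mu(\Delta a,b),\qquad \Delta(\iota_2(\mu)(a,b))=\mu(a,\Delta b).$$

Adding these equations shows that $\Delta$ is a derivation of the $R$-algebra $F$.

### 5.2. Part (b)

By (a), we may assume that $P$ is Koszul.

Filter $\Lambda(L)=G\circ L$ by the arity of the $G$-factor. The terms of the differential that create a vertex off the path lower this arity. So the associated graded complex is the ordinary composition product of dg species $G\circ L$. By the Künneth formula, if $L\to L'$ is a quasi-isomorphism in arities $\le n$, then so is $\Lambda(L)\to\Lambda(L')$.

Apply this to $\mathrm D(P)\to R$. Both $\partial\mathrm D(P)\to\Lambda(R)$ and $\partial\mathrm D(P)\to\partial R$ are quasi-isomorphisms. Hence $\Lambda(R)=G\circ R$ is a free resolution of the right $R$-module $\partial R$. Since $\Lambda(F)=\Lambda(R)\circ_RF$, we obtain

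$$H_j\Lambda(F)=\mathrm{Tor}_j^R(\partial R,F).$$

Suppose that $\mathrm D(Q)\to F$ is a quasi-isomorphism in arities $\le n$. Lemma 3 then gives

$$H_j\mathrm D(Q)(n+1)\cong\mathrm{Tor}^R_j(\partial R,F)(n)^{\oplus(n+1)}.$$

If $Q$ is Koszul, this applies for every $n$, so the higher Tor groups vanish. If they vanish, induction on $n$ shows that $Q$ is Koszul. ∎

The Tor condition holds whenever $F=R\circ S$ is a free left module. Indeed, $-\circ_RF=-\circ S$ is then exact.

### 5.3. Part (d)

Write $R=\mathrm{Perm}\otimes O$, where $O$ is Com, Lie or As. We work with algebras in species.

For an $R$-algebra $L$, let $\bar L=O\circ_RL$ be its largest quotient $O$-algebra, and put $U=U_O(\bar L)$. An unmarked argument of an operation matters only through its class in $\bar L$. So $L$ is a $U$-module, with

$$(e_i\otimes\mu)(l_1,\dots,l_n)=\mu(\bar l_1,\dots,l_i,\dots,\bar l_n).$$

For a $U$-module $N$, let $\Theta(N)$ be the part of $U_O(\bar L\ltimes N)$ of degree one in $N$. It is a $U$-bimodule. Sorting operations according to whether $*$ is marked gives

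$$U_R(L)=U\oplus\Theta(L).$$

Right multiplication on $\Theta(L)$ factors through the map $U_R(L)\to U$ that forgets marks.

Put $\bar L_+=k\oplus\bar L$. The standard descriptions of enveloping algebras give the following table.

| $O$ | $U$ | $\Theta(N)$ as a left $U$-module |
|---|---|---|
| Com | $\bar L_+$ | $N$ |
| Lie | $U(\bar L)$ | $U\cdot N$ |
| As | $\bar L_+\cdot\bar L_+^{op}$ | $N\cdot\bar L_+^{op}\oplus\bar L_+\cdot N^{op}$ |

In each case $\Theta$ is exact and takes free $U$-modules to free $U$-modules.

Now take $L=F$. The derivation property of $\Delta$, applied to $e_2\otimes\mu$ with $\mu\in O(2)$, reads

$$\Delta(\mu(\bar a,b))=\mu(\bar a,-)\,\Delta b+\mu(-,b)\,\Delta a .$$

If $b$ lies in a $U$-submodule $N\subseteq F$, the last term lies in $\Theta(N)\cdot X$.

Define $F^0=F$ and $F^{j+1}=\Delta^{-1}(\Theta(F^j)\cdot X)$. The displayed formula shows inductively that the $F^j$ form a decreasing chain of $U$-submodules. For $b\in F^j$, the last term of the formula lies in $\Delta(F^{j+1})$. So $\Delta$ induces isomorphisms of $U$-modules

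$$F^0/F^1\cong U\cdot X,\qquad F^{j+1}/F^{j+2}\cong\Theta(F^j/F^{j+1})\cdot X.$$

All these quotients are free, hence projective. Also, $F^j$ vanishes in arities $\le j$. Therefore $F=U\cdot S$ is a free $U$-module on some subspecies $S$ with $S(0)=0$.

Consider the $R$-algebra map $R\circ S\to F$. Its source is $U_0\cdot S$, where $U_0=U_O(O\circ S)$. The map is $g\cdot\mathrm{id}_S$, where $g:U_0\to U$ is the induced map of enveloping algebras.

If $R\circ S\to F$ is bijective in arities $\le n$, then so are $O\circ S\to\bar F$ and $g$. Because $S(0)=0$, the map $g\cdot\mathrm{id}_S$ is then bijective in arities $\le n+1$. By induction, $F\cong R\circ S$.

The duals preLie, Zinb and Dend of the three operads $R$ are Koszul. Part (b) now completes the proof of (d). ∎

The operad preLie is not $\partial$-Koszul. Indeed, $\dim\partial\mathrm{preLie}(2)=9$, whereas products of elements of arity one span at most $8$ dimensions. So the criterion (b) covers strictly more operads than (c).

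## 6. Proof of Theorem C

### 6.1. The model

By Theorem B(c), $R$ is Koszul. Let $C$ be its Koszul dual cooperad. Thus $C(n)$ lies in degree $n-1$, and $R_\infty=\Omega C\to R$ is a quasi-isomorphism.

Let $\mathcal M$ be the free graded operad on two families of generators, linear and equivariant in $c$:

* $m(c)$, of degree $n-2$, for $c\in C(n)$ with $n\ge2$;
* $T(c)$, of degree $n-1$, for $c\in C(n)$ with $n\ge1$.

Put $m(\mathrm{id})=0$ and $\beta=T(\mathrm{id})$. For maps $f,g:C\to\mathcal M$, let $f\star g$ be the usual convolution, formed with the infinitesimal decomposition of $C$. For $g$ of degree zero, put

$$(f\circledast g)(c)=\sum f(c_0)(g(c_1),\dots,g(c_l)),$$

summing over the full decomposition of $c$. Let $\mathbf 1:C\to\mathcal M$ send $\mathrm{id}$ to $\mathrm{id}$ and vanish in higher arities.

Extend scalars to $k[\theta]/(\theta^2-\lambda\theta)$, and define $m^T$ by

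$$m\circledast(T+\theta\mathbf 1)=m\circledast T+\theta\,m^T.$$

So $m^T$ is a sum of terms in which $j\ge1$ inputs of $m$ are left bare and the others carry a $T$, with coefficient $\lambda^{j-1}$. Define a derivation of $\mathcal M$ by

$$dm=-m\star m,\qquad dT=T\star m^T-m\circledast T.\tag{6}$$

**Lemma 4.** We have $d^2=0$.

*Proof.* The generators $m(c)$ generate $\Omega C$, so $d^2m=0$. For $T$ we use the familiar description of Rota–Baxter operators by their graphs.

Let $A=\mathcal M(V)$ be a free algebra with its induced odd operator $d$, and put $A'=A\oplus\theta A$. On the cofree conilpotent $C$-coalgebras, define three maps by their projections onto the cogenerators:

* the coderivation $E'$ of $C(A')$, with projection $d\,\mathrm{pr}+m$, extended $\theta$-linearly;
* the coderivation $E$ of $C(A)$, with projection $d\,\mathrm{pr}+m^T$;
* the coalgebra map $\Gamma:C(A)\to C(A')$, with projection $T+\theta\,\mathrm{pr}$.

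The projection of $E'\Gamma-\Gamma E$ is $[d,T]+m\circledast T-T\star m^T$, which vanishes by (6). Hence $E'\Gamma=\Gamma E$.

By the first equation of (6), $E'^2$ has projection $d^2\,\mathrm{pr}$. Projecting the identity $E'^2\Gamma=\Gamma E^2$ gives

$$d^2\circ T+\theta\,d^2\,\mathrm{pr}=T\circ E^2+\theta\,\mathrm{pr}\,E^2 .$$

The $\theta$-component says that $E^2$ is the coderivation induced by $d^2$. The other component then says that $[d^2,T]=0$. So the element $d^2(T(c))\in\mathcal M$ acts by zero on every free algebra, and is therefore zero. ∎

The differential is decomposable. Moreover, $dm(c)$ involves only generators $m$ of smaller arity, and $dT(c)$ involves only generators $m$ and generators $T$ of smaller arity. So $\mathcal M$ is minimal and cofibrant.

The generators of degree zero are $\beta$ and the binary operations of $R$. The generators of degree one are the ternary $m(c)$ and the binary $T(c)$. The boundaries of the former are the relations of $R$. For the latter, writing $\mu=m(c)$, we have

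$$dT(c)=\beta\big(\mu(\beta,1)+\mu(1,\beta)+\lambda\mu\big)-\mu(\beta,\beta).$$

Hence $H_0\mathcal M=\mathrm{RB}_\lambda(R)$. It remains to prove that $H_{>0}\mathcal M=0$.

### 6.2. An auxiliary complex

Consider the species in two sorts of inputs

$$N(X,Y)=R_\infty\circ(X\oplus C\circ Y),$$

and write the elements of $C$ as $T(c)$. Give it the differential determined by $dm=-m\star m$ and $dT=-m\circledast T$. Its part with $p$ labelled $X$-inputs is the twisted composition product of the right $R_\infty$-module $\partial^pR_\infty$ with $C$.

**Lemma 5.** We have $H_{>0}N=0$.

*Proof.* Filter by the total degree of the $C$-factors, which the twisting term strictly lowers. This shows that replacing $R_\infty$ by $R$ does not change the homology.

By Khoroshkin's theorem, $\partial R\cong G_1\circ R$ as a right module. If $\partial^pR\cong G_p\circ R$, the chain rule gives isomorphisms of right modules

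$$\partial^{p+1}R\cong(\partial G_p\circ R)\cdot\partial R\cong(\partial G_p\cdot G_1)\circ R.$$

Starting from $G_0=X$, we see that every $\partial^pR$ is free on a species $G_p$ of degree zero.

The twisted product of $\partial^pR$ with $C$ is therefore $G_p\circ(R\circ_\kappa C)$, up to the overall sign of the differential. Here $R\circ_\kappa C$ is the Koszul complex of $R$, whose homology is $X$. So the homology of the twisted product is $G_p$, in degree zero. ∎

### 6.3. Acyclicity

Give $m(c)$ weight zero, and give $T(c)$ weight equal to its arity. For $c$ of arity $n$, the terms of $(m\circledast T)(c)$ have weight $n$. The terms of $(T\star m^T)(c)$ in which $m$ has $j$ bare inputs have weight $n+1-j$.

So weight defines an exhaustive increasing filtration, bounded below. Its associated graded complex is the model for $\lambda=0$. It therefore suffices to treat $\lambda=0$. In that case $\mathcal M=\bigoplus_w\mathcal M^{(w)}$ as a complex, and we argue by induction on the weight $w$.

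In a tree monomial, call a $T$-vertex *outer* if no other $T$-vertex lies between it and the root. Cutting at all inputs of the outer vertices gives an isomorphism of graded species

$$\mathcal M\cong N(X,\mathcal M).$$

Let $l$ be the number of these inputs. The outer vertices have total weight $l$, so $l\le w$ on $\mathcal M^{(w)}$. The differential consists of four kinds of terms:

1. the differential of an $m$-vertex in the root piece;
2. the term $-m\circledast T$ at an outer vertex;
3. the differential inside one of the $l$ attached copies of $\mathcal M$;
4. the term $T\star m^T$ at an outer vertex.

The first three kinds preserve $l$. The fourth replaces an outer vertex by one of smaller arity, so it lowers $l$.

Filtering $\mathcal M^{(w)}$ by $l$ thus gives a finite filtration. Its associated graded complex is the weight $w$ part of the ordinary composite $N(X,\mathcal M)$ of dg species. By the Künneth formula, its homology is the weight $w$ part of $(HN)(X,H\mathcal M)$.

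By Lemma 5, $HN$ lies in degree zero. If $l=0$, no factor $H\mathcal M$ occurs, and this settles the case $w=0$. If $l\ge1$, every factor $H\mathcal M$ has weight at most $w-l<w$, so it lies in degree zero by induction. Hence $H_{>0}\mathcal M^{(w)}=0$, and Theorem C is proved. ∎

**Corollary 6.** Under the hypothesis of Theorem C and for $\lambda=0$, every homotopy Rota–Baxter $R$-algebra is an algebra over the minimal model of $\mathrm{preLie}\bullet R$, compatibly with Uchino's dual-derived products.

*Proof.* By Theorem B(c), that minimal model is $\mathrm D(\mathrm{di}(P))$. It is cofibrant, so its composite map to $\mathrm{RB}_0(R)$, through Uchino's morphism $\mathrm{pre}(R)\to\mathrm{RB}_0(R)$, lifts along the surjective quasi-isomorphism $\mathcal M\to\mathrm{RB}_0(R)$. ∎
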